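\documentclass[twocolumn,amsmath,amssymb,floatfix,prd]{revtex4}
\begin{document}
\title{$D$ mesons in the PNJL model: mass bounds for the whole phase diagram\\
and survival of the $D^-$ in cold quark matter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We derive bounds on the $D$ meson masses of the NJL and PNJL models which
hold at every temperature and baryon density, on both sides of the Mott
transition, with charm treated as a probe. While the light quark loses about
360 MeV of its mass, the $D^-$ cannot lose more than 2.2 MeV and the $D^+$
cannot lose more than 33 MeV. At a given chiral condensate the splitting of
the two bound states is largest at zero temperature. There the $D^-$ has no
Mott transition. It remains a sharp state, and from 2.6 times saturation
density up to the cutoff it lies more than 100 MeV above the $D^+$. Its width
is exponentially small at low temperature. Thus the absence of a large mass
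drop, seen earlier along three lines in the phase diagram, is a property of
the whole diagram. The 100 MeV limit on the splitting and the strong
broadening of the $D^-$ seen on those lines fail in cold matter.
\end{abstract}
\maketitle

\section{Introduction}

Charmonium in hot and dense matter can be converted to open charm by
reactions such as
\begin{equation}
J/\psi+N\to\Lambda_c+\bar D~,\qquad J/\psi+\pi\to D^*+\bar D~.
\label{react}
\end{equation}
Their rates grow quickly if the $D$ mesons become lighter \cite{Sibirtsev}
or broader \cite{Burau}. To choose between these two mechanisms one has to
know how a heavy-light meson responds to chiral symmetry restoration.

The available calculations disagree. Hadronic mean fields give a sizeable
mass drop \cite{Sibirtsev}, coupled channels in nuclear matter give mainly
broadening \cite{Tolos}, and the QCD sum rules of Ref.~\cite{Suzuki} give
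rising masses. At zero density, lattice QCD \cite{Aarts} and thermal hadronic
effective theory \cite{Montana} indicate a reduction by a few tens of MeV.
See \cite{Das} for a review and \cite{Er,Rfeek} for recent calculations.

The Nambu--Jona-Lasinio (NJL) model describes the meson and the chiral
transition with one interaction \cite{Gottfried}. Blaschke, Costa and
Kalinovsky \cite{BCK} solved this model and its Polyakov-loop extension
(PNJL) numerically along the lines $T/\mu=1,\,1/2,\,1/3$. They found that
Pauli blocking offsets the falling quark mass and that the $D^-$--$D^+$
splitting stays within 100 MeV. Both mesons dissolve (Mott effect), the $D^-$
first and with the larger width. To our knowledge this has remained the most
complete treatment of $D$ mesons at finite density in these models.

In the present work we treat the same model analytically and cover all
$T\ge0$ and $\mu\ge0$. The gap equation fixes one moment of the quark
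distributions. We show that this moment suffices to bound the
Bethe-Salpeter kernel of a bound state, so that the mean-field equations need
not be solved. We then extend the lower bounds to the resonance region.
For cold matter we prove that the order of dissociation is the reverse of
that in Ref.~\cite{BCK} and that the splitting exceeds 100 MeV.

The binding of a pair by a sharp Fermi surface is an old mechanism, due to
Cooper \cite{Cooper} and, for excitons, to Mahan \cite{Mahan}. The same
logarithm drives the Kondo effect of heavy quarks \cite{Yasui,Hattori}.
For kaons in cold NJL matter, the Pauli-shifted continuum, the charge
splitting and a low-lying particle-hole branch were studied numerically in
Ref.~\cite{Costa}. What we add are the bounds valid in every state, the
extremal property of cold matter, and the results for the cold $D^-$--$D^+$
splitting and the $D^-$ width. All numbers derived below are values of
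elementary expressions given in the text.

\section{Model and formalism}

The Lagrangian is the four-flavor one of Ref.~\cite{BCK},
\begin{align}
{\cal L}={}&\bar q(i\gamma^\mu D_\mu-\hat m)q-{\cal U}(\Phi,\bar\Phi;T)
\nonumber\\
&+G_S\sum_{a=0}^{15}\left[(\bar q\lambda^aq)^2
+(\bar qi\gamma_5\lambda^aq)^2\right],
\end{align}
with the Polyakov-loop potential \cite{Roessner}
\begin{align}
{\cal U}={}&c_2\ln\left[1-6\Phi\bar\Phi+4(\Phi^3+\bar\Phi^3)
-3(\Phi\bar\Phi)^2\right]\nonumber\\
&-c_1\Phi\bar\Phi~.
\label{pot}
\end{align}
Of the coefficients $c_{1,2}(T)$ we use only that $c_2<0$.
The NJL model is the case $\Phi=\bar\Phi=1$.

We also keep the parameters of Ref.~\cite{BCK}: $\Lambda=602.3$ MeV,
$G_S\Lambda^2=2.32$, the light current mass $m=5.5$ MeV and the dynamical
charm mass $M_c=1828.8$ MeV. In the vacuum they give the light quark mass
$M=368.0$ MeV and $M_D=1869.3$ MeV. All momentum integrals are cut off at
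$\Lambda$, which from now on is the unit of energy. Then
\begin{gather}
g=4N_cG_S/\pi^2=2.82078~,\qquad m=0.0091317~,\nonumber\\
M_c=3.03636~,\qquad r=m_c/M_c=0.69986~.
\end{gather}
Charm is treated as a probe. Its occupation numbers, which are of order
$e^{-M_c/T}<10^{-3}$ for $T\le250$ MeV, are set to zero, so that $M_c$ is
constant.

By a \emph{state} we mean any homogeneous solution of the mean-field
equations, stable or not, with $T,\mu\ge0$, $M>0$ and
$0\le\Phi,\bar\Phi\le1$. Here $\mu=\mu_u=\mu_d$, and $0\le\mu_s\le\mu$.

Let $E=\sqrt{p^2+M^2}$, $z=e^{\mu/T}$, and
\begin{gather}
{\cal Z}(x;\alpha,\beta)=1+3\alpha x+3\beta x^2+x^3~,\nonumber\\
f(x;\alpha,\beta)=(\alpha x+2\beta x^2+x^3)/{\cal Z}~.
\end{gather}
The light quark and antiquark distributions are
\begin{equation}
n=f(ze^{-E/T};\bar\Phi,\Phi)~,\quad
\bar n=f(e^{-E/T}/z;\Phi,\bar\Phi)~.
\end{equation}
The quantity $3f$ is the mean of a variable $j\in\{0,1,2,3\}$ whose weights
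are the four terms of ${\cal Z}$. Its variance is $3x\partial_xf$ and is at
most $\langle j\rangle(3-\langle j\rangle)$. This gives the first of the
estimates
\begin{equation}
0\le x\partial_xf\le3f(1-f)~,\quad f\le4x~,\quad 1-f\le\frac4x~,
\label{fb}
\end{equation}
and the other two are read off from $f$.

In every state the quarks outnumber the antiquarks at each momentum,
\begin{equation}
n(E)\ge\bar n(E)~.
\label{nn}
\end{equation}
For $\Phi=\bar\Phi$ this follows from (\ref{fb}). If $\alpha=\bar\Phi$ and
$\beta=\Phi$ are varied independently, we apply
${\cal D}=\alpha\partial_\alpha-\beta\partial_\beta$ to the thermodynamic
potential. Stationarity requires
\begin{equation}
{\cal D}\,{\cal U}=2T\sum_{u,d,s}\int\frac{d^3p}{(2\pi)^3}\,
\frac{3x\,{\cal P}}{{\cal Z}(zx;\alpha,\beta){\cal Z}(x/z;\beta,\alpha)}~,
\label{stat}
\end{equation}
where $x=e^{-E/T}$, each flavor has its own $E$ and $z$, and
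\begin{align}
{\cal P}={}&(\alpha z-\beta/z)(1+x^4)+(\alpha/z^2-\beta z^2)(x+x^3)
\nonumber\\
&+6(\alpha^2/z-\beta^2z)x^2~.
\end{align}
By (\ref{pot}), the left side of (\ref{stat}) has the sign of $\beta-\alpha$.
If $\beta>z^2\alpha$, it is positive while every term of ${\cal P}$ is
negative. If $\alpha>z\beta$, it is negative while ${\cal P}>0$, because
${\cal P}$ increases with $\alpha$ and equals
$\beta(z^2-1/z)(1-x)(1-x^3)\ge0$ at $\alpha=z\beta$. In both cases the
strange quark, whose fugacity lies between 1 and $z$, contributes with the
same sign. Hence either $\alpha=\beta=0$ or $1/z\le\beta/\alpha\le z^2$.
In the latter case the ratios of quark to antiquark weights,
$1,\ z^2\alpha/\beta,\ z^4\beta/\alpha,\ z^6$, do not decrease with $j$.
The mean of $j$ is then at least as large for quarks, which is (\ref{nn}).

The gap equations read $r=1-gI(M_c)$ and
\begin{equation}
X\equiv g\int p\,dE\,(n+\bar n)=gI(M)-1+\frac mM~,
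\label{gap}
\end{equation}
where $p\,dE=p^2dp/E$, $E_\Lambda=\sqrt{1+M^2}$, and
\begin{equation}
I(M)=\int_0^1\frac{p^2dp}{E}
=\frac12\Bigl[E_\Lambda-M^2\,{\rm arsinh}\frac1M\Bigr].
\end{equation}
The right side of (\ref{gap}) decreases with $M$ and is negative at
$M=0.612$. Every state therefore has $M<0.612$.

We denote by $F_\pm(\omega)=1-2G_S\Pi(\omega)$ the inverse propagator of a
$D^\pm$ at rest. The $D^0$ is degenerate with the $D^+$, and the $\bar D^0$
with the $D^-$. Put $(a,b)=(n,\bar n)$ for the $D^-$ and $(a,b)=(\bar n,n)$
for the $D^+$. In partial fractions, the one-loop polarization used in
Refs.~\cite{BCK,Costa} gives
\begin{align}
F=1-g\!\int\! p^2dp\,\Bigl\{&A_+\Bigl[\frac{1-a}{W+E-\omega}
+\frac{1-b}{W+E+\omega}\Bigr]\nonumber\\
+&A_-\Bigl[\frac{b}{W-E-\omega}+\frac{a}{W-E+\omega}\Bigr]\Bigr\},
\label{spec}
\end{align}
with $W=\sqrt{p^2+M_c^2}$ and $2A_\pm=1\pm(p^2+MM_c)/EW\ge0$.
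The pair continuum lies above $M_c+M$ and the Landau continuum below $M_c-M$.
We call the interval between them the \emph{gap}.

At $\omega=0$ the braces in (\ref{spec}) equal
$[M(1-a-b)/E+M_c/W]/(M+M_c)$. The gap equations then give
$F(0)=(m+m_c)/(M+M_c)>0$. Moreover, (\ref{spec}) has the form
$F=1-\int ds\,\rho(s)/(s-\omega)$ with $\rho(s)/s\ge0$, so that
\begin{equation}
\frac{F(\omega)}{\omega}=\frac{F(0)}{\omega}
-\int ds\,\frac{\rho(s)/s}{s-\omega}~.
\label{mono}
\end{equation}
Thus $F/\omega$ has a negative derivative on every positive interval free of
cuts. Such an interval contains at most one zero of $F$, and if $F$ is
positive at one of its points, it is positive at all lower ones.

We define $M_{D^\pm}$ as the lowest zero of ${\rm Re}\,F_\pm$ above $M_c-M$.
For a bound state this is the pole mass. Inside the continuum it is the
energy at which the phase shift $-\arg F$ (see, e.g., \cite{Dubinin})
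reaches $\pi/2$. This definition avoids the finite-width approximation made
for resonances in Ref.~\cite{BCK}.

For estimates we use the variables
\begin{equation}
\epsilon=\frac{\omega^2+M^2-M_c^2}{2\omega}~,\quad
\kappa=\frac{\omega^2-(M_c-M)^2}{2\omega}~,
\end{equation}
and $\epsilon_c=\omega-\epsilon=\sqrt{M_c^2+\epsilon^2-M^2}$.
Both $\epsilon$ and $\kappa$ increase with $\omega$, and $\epsilon<\kappa$.
The gap is $|\epsilon|<M$, and in it $0<\kappa<2M$.
The coefficient of $a$ in (\ref{spec}) simplifies through
\begin{equation}
\frac{A_+}{W+E-\omega}-\frac{A_-}{W-E+\omega}
=\frac1{2E}\Bigl(1+\frac{\kappa}{E-\epsilon}\Bigr),
\end{equation}
and that of $b$ follows from $\omega\to-\omega$. The first term on the right
produces exactly the moment $X$. Eliminating it with (\ref{gap}) we obtain
\begin{equation}
2F=N-g\kappa V+g\kappa\int p\,dE\,
\Bigl[\frac{a}{E-\epsilon}-\frac{b}{E+\epsilon}\Bigr],
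\label{key}
\end{equation}
where $N=r+m/M$ and
\begin{equation}
V=\omega\int_0^1\frac{p^2dp}{EW}
\Bigl[\frac1{E+W-\omega}+\frac1{E+W+\omega}\Bigr].
\label{V}
\end{equation}

Partial fractions give $V=U_1(\epsilon)-K$ with
\begin{equation}
U_p(\epsilon)=\int_0^p\frac{p'^2dp'}{E'(E'-\epsilon)}~,\quad
K=\int_0^1\frac{p^2dp}{W(W+\epsilon_c)}~.
\end{equation}
In the gap, with $k=\sqrt{M^2-\epsilon^2}$,
\begin{equation}
U_p=p+\epsilon\,{\rm arsinh}\frac pM
-k\Bigl[\arctan\frac pk+\arctan\frac{\epsilon p}{kE}\Bigr].
\label{U}
\end{equation}
Outside it, for $q=\sqrt{\epsilon^2-M^2}<p$,
\begin{equation}
{\rm Re}\,U_p=p+\epsilon\,{\rm arsinh}\frac pM
-q\Bigl[{\rm artanh}\frac qp+{\rm artanh}\frac{qE}{\epsilon p}\Bigr].
\label{U2}
\end{equation}
The integrand of $K$ is $p^2$ times a decreasing convex function of $p^2$.
By Jensen's inequality, with $\bar W^2=M_c^2+3/5$,
\begin{equation}
\frac1{3\bar W(\bar W+\epsilon_c)}\le K\le\frac1{3M_c(M_c+\epsilon_c)}~.
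\label{K}
\end{equation}
Hence $0<K<0.019$ always, and $K>0.0172$ in the gap.
On the two continua the imaginary part is
\begin{equation}
{\rm Im}\,F(\omega+i0)=-\frac\pi2g|\kappa|q\times
\begin{cases}1-a(\epsilon),&\epsilon>M,\\ b(-\epsilon),&\epsilon<-M.\end{cases}
\label{im}
\end{equation}

\section{Results}

Our first result is that in every state, whether the mesons are bound or
resonant,
\begin{equation}
M_{D^-}>1867.1~{\rm MeV}~,\qquad M_{D^+}>1837.0~{\rm MeV}~.
\label{main}
\end{equation}
Precisely, ${\rm Re}\,F_\pm>0$ for $M_c-M\le\omega\le\omega_\pm$, where
$\omega_-=3.1$ and $\omega_+=3.05$. We write $\delta=\omega_\pm-M_c$, which is
$0.06364$ for the $D^-$ and $0.01364$ for the $D^+$.

Suppose first that $M\ge\delta$. Then $\omega_\pm$ lies in the gap or at its
edge, with $\delta\le\epsilon\le M$, and by (\ref{mono}) it is enough to
consider $\omega=\omega_\pm$. We remove the distributions from the problem by
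showing that
\begin{gather}
2F_\pm(\omega_\pm)\ge N_\pm-g\kappa V~,\label{red}\\
N_-=r+m/M~,\qquad N_+=1.362-\tfrac23\,gI(M)~.\nonumber
\end{gather}
For the $D^-$ this holds because the integrand in (\ref{key}) is nonnegative
by (\ref{nn}).

For the $D^+$ we drop the term with $a$ and bound $\kappa/(E+\epsilon)$ by
$2/3$ plus its excess over $2/3$. The constant is controlled by (\ref{gap}),
and the excess by $b\le1$. This gives $2F_+\ge N-\frac23X-gS-g\kappa V$ with
\begin{equation}
S=\frac23\int_M^{M+d}p\,dE\,\frac{M+d-E}{E+\epsilon}~.
\end{equation}
Here $d=\frac32\kappa-\epsilon-M=u(C-5u)/4\omega$, with $u=M+\delta$ and
$C=\omega+M_c+5\delta$. Since $\sqrt{E+M}/(E+\epsilon)$ decreases with $E$ and
$M\le u\le M+\epsilon$, we have $p/(E+\epsilon)\le\sqrt{2(E-M)/u}$. Therefore
\begin{equation}
S\le\frac{8\sqrt2}{45}\,u^2\Bigl(\frac{C-5u}{4\omega}\Bigr)^{5/2}.
\end{equation}
The maximum is at $u=4C/45$ and gives $gS<0.009$. Inserting (\ref{gap}) and
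$m/M>0.0149$ yields (\ref{red}).

We are left with an inequality in the single variable $M$, namely
$\Delta\equiv\ln(N_\pm/g\kappa V)>0$. For $\delta\le M\le0.12$ we use
$\kappa\le M+\delta$ and the fact that (\ref{V}) decreases with $M$. Its value
at $M=\delta$ is below $1+\delta\,{\rm arsinh}(1/\delta)$. Hence
$g\kappa V<0.64<N_-$ for the $D^-$. For the $D^+$ we get
$g\kappa V<0.41<N_+$, since $I\le1/2$.

For larger $M$ a finite set of points suffices, because $\Delta+\ln M$ is a
concave function of $y=M^2$. To see this, note that $E$ is concave in $y$.
Each term of the integrand in (\ref{V}) is then log-convex, and so is $V$.
Likewise $I$ is convex, so that $\ln N_+$ is concave. Since
$2\omega\kappa=(M+\delta)(\omega+M_c-M)$, what remains of $\Delta+\ln M$ is,
up to a constant,
\begin{equation}
\ln\frac{M+c}{M+\delta}-\ln(\omega+M_c-M)~,
\end{equation}
with $c=m/r<\delta$ for the $D^-$ and $c=0$ for the $D^+$. Its derivative
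with respect to $y$,
\begin{equation}
\frac{\delta-c}{2M(M+c)(M+\delta)}+\frac1{2M(\omega+M_c-M)}~,
\end{equation}
is decreasing, as required.

Between $y_1$ and $y_2$, the function $\ln y$ exceeds its chord by at most
$\frac18\ln^2(y_2/y_1)$. This is Hoeffding's lemma \cite{Hoeffding} for a
variable with two values. For $M_i\le M\le M_{i+1}$ it follows that
\begin{equation}
\Delta\ge\min(\Delta_i,\Delta_{i+1})-h_i~,\quad
h_i=\tfrac14\ln^2\frac{M_{i+1}}{M_i}~.
\label{interp}
\end{equation}
Table~\ref{tab} shows that the right side is positive on all intervals from
$0.12$ to $0.612$. This proves (\ref{main}) for $M\ge\delta$.

\begin{table}[htb]
\begin{tabular}{l|cl|cl|l}
\hline\hline
&\multicolumn{2}{c|}{$D^-$, $\omega=3.1$}
&\multicolumn{2}{c|}{$D^+$, $\omega=3.05$}&\\
$M_i$&$U_1$&$\Delta_i>$&$U_1$&$\Delta_i>$&$h_i<$\\
\hline
0.12 &0.9783&0.47  &0.8565&0.38 &0.092\\
0.22 &0.8059&0.20  &0.7301&0.10 &0.025\\
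0.30 &0.7026&0.098 &0.6449&0.029&0.014\\
0.38 &0.6167&0.038 &0.5711&0.018&0.0039\\
0.43 &0.5699&0.017 &0.5302&0.029&0.0031\\
0.48 &0.5277&0.0064&0.4927&0.049&0.0017\\
0.52 &0.4968&0.0029&0.4651&0.070&0.0014\\
0.56 &0.4682&0.0034&0.4395&0.094&0.0020\\
0.612&0.4342&0.0091&0.4087&0.12 &\\
\hline\hline
\end{tabular}
\caption{Input for Eq.~(\ref{interp}). The values of $U_1$ are those of
Eq.~(\ref{U}), and the bounds on $\Delta_i$ use $V<U_1-0.0172$.
\label{tab}}
\end{table}

Now let $M<\delta$. By (\ref{mono}) we need only consider
$M_c+M\le\omega\le\omega_\pm$, where $M\le\epsilon\le\delta$. To control the
principal value in (\ref{key}) we first show that
\begin{equation}
E\,|a'(E)|\le5\qquad\mbox{for }E\le0.128~.
\label{slope}
\end{equation}
For $a=\bar n$, (\ref{fb}) gives $E|a'|\le12(E/T)e^{-E/T}<5$.
For $a=n$ and $T\ge0.02$ it gives $E|a'|\le3E/4T<5$.
For $a=n$ and $T<0.02$ we use the gap equation, which requires $X>1/2$ when
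$M<0.064$. Since $X\le2g\int p\,n\,dp\le g[0.09+n(0.3)]$, we have
$n(0.3)>0.08$ and thus $e^{(\mu-0.3)/T}>0.02$. Then (\ref{fb}) gives
$E|n'|\le77\,T^{-1}e^{-0.17/T}<1$. At $T=0$, $n=1$ on this range.

We split the integral in (\ref{key}) at $E=2\epsilon-M<0.128$. Below this
point $(pa)'\ge-5$ by (\ref{slope}). Pairing energies symmetric about
$\epsilon$ shows that the principal value of the $a$ term is at least
$-10(\epsilon-M)$. The $b$ term is at least $-2(\epsilon-M)$. The rest of the
integral is nonnegative for the $D^-$ and at least $-1$ for the $D^+$.

Next, $X\le2gI$ implies $m/M\le1+g/2$. With (\ref{U2}) this gives
${\rm Re}\,V\le1+\delta\,{\rm arsinh}(1/M)<1.41$. Altogether
\begin{align}
2\,{\rm Re}\,F_-&>r-g(\delta+M)\left[1.41+12(\delta-M)\right]\nonumber\\
&>r-g(2.82\,\delta+12\,\delta^2)>0.05~.
\end{align}
For the $D^+$ the number $1.41$ is replaced by $2.41$, and the smaller
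$\delta$ gives $2\,{\rm Re}\,F_+>0.5$. This completes the proof of
(\ref{main}).

The first bound in (\ref{main}) is within 2.2 MeV of the best possible one,
since the vacuum is a state. The second is within 8 MeV. Indeed, the $T=0$
state with $M=0.38$ has the Fermi momentum $p_F=0.4687$, and (\ref{key}) and
(\ref{U}) give $2F_+(3.062)<-0.004$, so that $M_{D^+}<1845$ MeV.

Our second result is that cold matter is extremal. Take a state with $M>m$
and compare it with the $T=0$ state that has the same $M$, and hence the same
$X$. Throughout the gap,
\begin{equation}
F_+^{\rm cold}\le F_+\le F_-\le F_-^{\rm cold}~.
\label{chain}
\end{equation}
The middle inequality follows from (\ref{nn}) and
\begin{equation}
F_--F_+=g\kappa\int_0^1p^2dp\,\frac{n-\bar n}{E^2-\epsilon^2}~.
\end{equation}
For the outer ones we drop $\bar n$ in (\ref{key}). The weights
$1/(E\mp\epsilon)$ are positive and decreasing. Under the constraints
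$0\le n\le1$ and $g\int p\,n\,dE\le X$, their integrals against $n$ are
largest when the lowest levels are filled completely. That is the cold Fermi
sea. Whenever the $D^-$ pole lies in the gap, we conclude that
\begin{equation}
M_{D^+}^{\rm cold}\le M_{D^+}\le M_{D^-}\le M_{D^-}^{\rm cold}~.
\label{order}
\end{equation}
This argument does not use the values of the parameters.

The value of $M$ also limits where the poles can leave the gap. Both lie in
it if $M\ge157$ MeV, neither does if $M\le43$ MeV, and a pole in the gap is
always lighter than 1986 MeV.

For the first and the last of these statements it suffices to show that
$F_-(M_c+0.26)<0$ when $M\ge0.26$. By (\ref{gap}),
$\int p(1-n)\,dE\ge s\equiv(1-m/M)/g$. Since $p(1-n)\le1$, the integral of
$p(1-n)/(E-\epsilon)$ is at least that of $1/(E-\epsilon)$ over
$[E_\Lambda-s,E_\Lambda]$. Hence
\begin{equation}
2F_-\le N-g\kappa\Bigl[\ln\frac{E_\Lambda-\epsilon}{E_\Lambda-\epsilon-s}
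-0.019\Bigr].
\end{equation}
The quantities $\kappa$, $s$ and $E_\Lambda-\epsilon$ increase with $M$.
On $[0.26,0.33]$ they obey $\kappa>0.478$, $s>0.342$ and
$E_\Lambda-\epsilon<0.787$. On $[0.33,0.612]$ the corresponding numbers are
$0.537$, $0.344$ and $0.866$. On both intervals the subtracted term exceeds
$0.736$, whereas $N<0.735$.

For the remaining statement, (\ref{key}) at $\epsilon=M$ with $a\ge0$ and
$b\le1$ gives $2F\ge N-2g\kappa>r+m/M-4gM$. This is positive for $M\le0.073$.

Our third result concerns $T=0$, where $n=\theta(p_F-p)$ with $0<p_F<1$, and
$\bar n=0$. Here leaving the gap does not mean dissociation for the $D^-$.
Equation (\ref{key}) becomes
\begin{equation}
2F_-=N-g\kappa(Z-K)~,\quad Z=\int_{p_F}^1\frac{p^2dp}{E(E-\epsilon)}~.
\label{cold}
\end{equation}
This function has no cut between $\omega=0$ and the Fermi edge
$\omega_F=\mu+\sqrt{p_F^2+M_c^2}$. It equals $N>0$ at $\omega=M_c-M$, and it
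tends logarithmically to $-\infty$ at the edge. By (\ref{mono}) it has exactly
one zero below $\omega_F$, and this zero is simple. The $D^-$ is therefore a
state of zero width at every density below the cutoff.

The decay of the $D^+$ is not blocked. The gap equation gives
$m/M\ge1-g(1-p_F^2)/2$, so that $M<43$ MeV for $p_F\ge0.62$. The $D^+$ has
thus dissolved at baryon densities above $2.9\,n_0$, where
$n_0=0.16$ fm$^{-3}$, while the $D^-$ survives.

For $0.6\le p_F<1$, that is from $2.6\,n_0$ to $12\,n_0$, we now show that
\begin{equation}
M_{D^-}-M_{D^+}>p_F-\tfrac13p_F^2-0.31\ge0.17~.
\label{split}
\end{equation}
This lower bound grows from 102 MeV to 214 MeV over the range.

Put $t=p_F-0.6$. The gap equation and $p-M^2/2p\le p^2/E\le p$ give
\begin{equation}
M<0.094~,\qquad 0.1026\le N/g-p_F^2/2\le0.105~.
\label{Nb}
\end{equation}
We test the $D^-$ at the energy where $\kappa=\kappa_2\equiv p_F-0.24$.
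Since $\epsilon<\kappa_2<p_F$, this energy is below the edge, and
\begin{equation}
Z\le\int_{p_F}^1\frac{p\,dp}{p-\kappa_2}
=1-p_F+\kappa_2\ln\frac{1.24-p_F}{0.24}~.
\end{equation}
The right side is below $0.754$ at $t=0$. Its derivative,
$\ln[(1.24-p_F)/0.24]-1/(1.24-p_F)$, is below $-0.58$. Hence
\begin{equation}
\kappa_2Z\le(0.36+t)(0.754-0.58t)<0.2826+0.6t\le\frac Ng~.
\end{equation}
So $F_->0$ there, and the pole lies higher. In particular
$M_{D^-}>2.0$ GeV.

We test the $D^+$ at $\kappa=\kappa_1\equiv2N/3g$. By (\ref{Nb}),
$2M<\kappa_1\le0.07+p_F^2/3$, so that $M<\epsilon<\kappa_1$.
Equation (\ref{key}) gives $2\,{\rm Re}\,F_+=N-g\kappa_1Q$ with
\begin{equation}
Q=2p_F-2q\,{\rm artanh}(q/p_F)+Z-K~,
\end{equation}
and we need $Q>3/2$. Bounding convex functions by their chords, we have
\begin{equation}
\epsilon\le0.19+0.534t~,\quad \epsilon/p_F\le0.317+0.217t<0.41~.
\end{equation}
Therefore $q\,{\rm artanh}(q/p_F)\le1.07\,\epsilon^2/p_F$. The integrand of
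$Z$ equals $(1+\epsilon/E)\,p^2/(p^2-q^2)$, so that
$Z\ge(1-p_F)(1+0.99\,\epsilon)$. It follows that
\begin{align}
Q&\ge1.581+t-\epsilon\left[2.14\,\epsilon/p_F-0.99(1-p_F)\right]\nonumber\\
&\ge1.581+t-(0.19+0.534t)(0.283+1.46t)\nonumber\\
&>1.52
\end{align}
for $0\le t\le0.4$. Thus ${\rm Re}\,F_+$, which is continuous and positive at
$M_c-M$, has a zero below this energy. Because $d\kappa/d\omega<1$ above
$M_c-M$, the splitting exceeds $\kappa_2-\kappa_1$. This proves (\ref{split}).

The large splitting does not depend on how a resonance mass is defined.
Consider the cold state with $M=0.1$, which has $p_F=0.5921$ and density
$2.5\,n_0$. To two decimals, (\ref{U})--(\ref{K}) give
\begin{align}
2F_+(3.12)&=0.06~,&2F_+(3.13)&=-0.01~,\nonumber\\
2F_-(3.375)&=0.01~,&2F_-(3.385)&=-0.02~.
\label{ex}
\end{align}
Both mesons are sharp poles in this state. The $D^+$ lies between 1879 and
1886 MeV and the $D^-$ between 2032 and 2039 MeV, and the splitting exceeds
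147 MeV.

A pole held below a singular threshold can have negligible weight, as was
recently stressed for pions in a magnetic field \cite{Avancini}. This does
not happen in the state (\ref{ex}). The $D^-$ lies more than 185 MeV below
the edge $\omega_F=2225$ MeV. Differentiating (\ref{cold}) gives
$|F_-'|\simeq1.7$, against $0.94$ in the vacuum, so the pole keeps more than
half of its vacuum residue.

Our last result is the width that the cold $D^-$ acquires on heating. We fix
$\mu$ and follow a branch of states which, as $T\to0$, tends to a cold state
with $M_{D^-}>M_c+M$. The pole moves to the second sheet, and its width is
\begin{equation}
\Gamma_{D^-}=\frac{\pi g\kappa q}{|{\rm Re}\,F_-'|}\,
\bigl[1-n(\epsilon)\bigr]\bigl[1+o(1)\bigr].
\label{width}
\end{equation}
The right side is evaluated at the nearby zero $\omega_T$ of ${\rm Re}\,F_-$.
By (\ref{fb}) the blocking factor is at most $4e^{-(\mu-\epsilon)/T}$, and for
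$\Phi=\bar\Phi=0$ the exponent is tripled. In the state (\ref{ex}),
$\mu-\epsilon>160$ MeV.

To derive (\ref{width}), choose $\eta>0$ and a small disk around the cold
pole on which $M+2\eta<{\rm Re}\,\epsilon<\mu-2\eta$. For small $T$, the
function $1-n$ is analytic and $O(e^{-\eta/T})$ in the strip
$M+\eta<{\rm Re}\,E<\mu-\eta$. Bending the contour of
$\int p(1-n)\,dE/(E-\epsilon)$ downwards inside this strip continues $F_-$
from the upper half plane to the whole disk. The continuation converges
uniformly to (\ref{cold}). By Hurwitz's theorem it has a single zero
$\omega_*$ near the cold pole.

Write it as $P-iJ$ with $J=\frac\pi2g\kappa q[1-n(\epsilon)]$. By (\ref{im}),
$P$ is the analytic continuation of ${\rm Re}\,F_-$. Its derivative stays away
from zero near the pole, so $P(\omega_*)=iJ(\omega_*)$ implies
$\omega_*-\omega_T=O(e^{-\eta/T})$. The factor $1-n$ is a ratio of polynomials
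in $e^{(\mu-\epsilon)/T}$ with nonnegative coefficients. Its relative change
over a distance $o(T)$ therefore tends to zero. Hence
$\omega_*=\omega_T+i[J(\omega_T)/P'(\omega_T)][1+o(1)]$ with $P'<0$, and
$\Gamma_{D^-}=-2\,{\rm Im}\,\omega_*$ is (\ref{width}).

The bounds (\ref{main}) refer to the meson branch and leave room for
particle-hole strength below $M_c-M$. By (\ref{im}), the Landau damping of the
$D^-$ requires antiquarks. At $T=0$ its spectral function vanishes for all
$0<\omega<M_{D^-}$. The cold $D^+$ channel does have a Landau continuum, at
whose lower edge $F_+\to-\infty$. Since $F_+(0)>0$, there is one pole below
that edge. It is the charm analogue of the low-lying antikaon mode of
Ref.~\cite{Costa}.

\section{Conclusions}

In the NJL and PNJL models, Pauli blocking compensates the falling light
quark mass everywhere in the phase diagram. The $D^-$ and $\bar D^0$ never lie
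more than 2.2 MeV below their vacuum mass, and the $D^+$ and $D^0$ never more
than 33 MeV. This replaces the numerical observation of Ref.~\cite{BCK} by
inequalities that are within 8 MeV of optimal and do not depend on the
coefficients of the Polyakov-loop potential.

At $\mu=0$ the two channels coincide, so the 2.2 MeV bound applies to both.
A thermal shift of the size reported in Refs.~\cite{Aarts,Montana} therefore
cannot be obtained in this model by any retuning of the Polyakov-loop sector.

Two other findings of Ref.~\cite{BCK}, obtained for $T\ge\mu/3$, do not extend
to cold matter. Above $2.6\,n_0$ the splitting exceeds 100 MeV. The $D^-$,
which dissolves first on those lines, does not dissolve at all at $T=0$, and
its width at low temperature is exponentially small. In this region an
anticharmed meson at rest is neither lighter nor appreciably broader than in
the vacuum, so neither mechanism for enhancing the reactions (\ref{react})
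operates through it.

These are statements about mesons at rest in the one-loop approximation, with
charm as a probe, and not about QCD itself. Collisional broadening and diquark
pairing are absent from the model, and its predictions lose reliability as
$p_F$ approaches the cutoff. The numerical constants belong to the parameters
of Ref.~\cite{BCK}. The ordering (\ref{order}), the survival of the cold $D^-$
and the width formula (\ref{width}) do not depend on that choice.

\end{document}
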